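\documentclass[nofootinbib,aps]{revtex4}
\usepackage{amsmath,amssymb}

\newtheorem{result}{Result}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mean}[1]{\langle #1\rangle}

\begin{document}

\title{\Large\bf The 3d spinfoam graviton \\ on an arbitrary triangulation of the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The semi-classical 2-point function of the Ponzano--Regge model is known for a single tetrahedron, as an asymptotic series in the inverse length scale. We compute it for every triangulated polyhedral ball and every pair of boundary edges, without assuming convexity or rigidity. For an explicit semi-classical state, all $n$-point functions are finite sums of residues, and their loop expansion converges to a rational function of the scale. For arbitrary Gaussian states, also in the time gauge, we prove a complete asymptotic expansion whose first term is the propagator of linearised Regge calculus. This propagator is pure gauge. Its Ward identities bound the number of modes that propagate out of a flat face, independently of how finely its interior is triangulated.
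\end{abstract}

\maketitle

\section{Introduction}

Spinfoam models assign amplitudes to quantum geometries without using a background metric. A basic test of such a model is whether it contains the correlation functions of perturbative gravity. In the approach of \cite{MR,Rovelli}, the background is supplied by a state $\Psi$ on the boundary of a finite region, and one computes
\begin{equation}\label{def}
\mean{\mathcal O}=\frac{\sum_j W[j]\,\Psi[j]\,\mathcal O[j]}{\sum_j W[j]\,\Psi[j]},
\qquad W_{ee'}=\mean{h_e\,h_{e'}} .
\end{equation}
Here $j$ labels the boundary spin networks, $W[j]$ is the spinfoam kernel, and $h_e$ is the metric perturbation along the boundary edge $e$.

Speziale \cite{Speziale} evaluated (\ref{def}) in Riemannian 3d gravity for one equilateral tetrahedron with four spins frozen at $j_0$. For the two remaining edges he found the correlator of a harmonic oscillator,
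\begin{equation}\label{old}
W_{1122}\simeq \frac{3\,e^{i\vartheta}}{2j_0},\qquad \vartheta=\arccos(-\tfrac13).
\end{equation}
The main problem he left open was the extension to many tetrahedra, which is needed to obtain the other components and to show that the propagator is pure gauge. Livine, Speziale and Willis \cite{LSW} studied the first corrections to (\ref{old}). Bonzom, Livine, Smerlak and Speziale \cite{BLSS} obtained the complete asymptotic series for an isosceles tetrahedron with a Bessel boundary state. Both papers treat one component on one tetrahedron.

Two kinds of results are available for larger triangulations. First, the large spin asymptotics of $W[j]$ is known under non-degeneracy assumptions \cite{DGH,CM}. In \cite{CM} these include infinitesimal rigidity, which fails as soon as a vertex lies inside a flat face. It therefore fails for the triangulated hyperplanes on which one wants to measure the graviton. Second, Bonzom, Costantino and Livine \cite{BCL} expressed spin correlations exactly in terms of an Ising model, using Westbury's generating function \cite{Westbury} as a boundary state. That state does not fix a large scale, and its amplitude has a pole precisely when its parameters describe a flat polyhedron \cite{LB,Lis}.

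In this paper we extract the graviton from that pole. For any triangulated polyhedral ball we obtain:
\begin{itemize}
\item all boundary $n$-point functions of a semi-classical state in closed form, with the whole loop expansion summed (Result \ref{r1});
\item all components of the propagator for arbitrary Gaussian states, with a complete asymptotic expansion and with (\ref{old}) as a special case (Result \ref{r2});
\item the pure gauge form of the propagator and the counting of its modes (Result \ref{r3}).
\end{itemize}
We take from earlier work the generating function \cite{Westbury}, the location of its pole \cite{LB,Lis}, and Lis's analysis of the Kac--Ward matrix \cite{Lis14,Lis}. Reading Gaussian laws off a dominant pole is a standard method in combinatorics \cite{BR}, and vertex displacements are the familiar gauge modes of linearised Regge calculus \cite{RW,DFS}. We never use the asymptotics of the $\{6j\}$ symbol. Lengths are in Planck units.

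\section{The model}

Let $\Sigma$ be a simplicial triangulation of the sphere, with $V$ vertices and $E=3V-6$ edges. The background is an embedding of $\Sigma$ in $\R^3$ as the boundary of a polyhedron, with vertex positions $x$. The polyhedron need not be convex, and adjacent triangles may be coplanar. The edge $e$ has length $\ell_e$. The angle between the outward normals at $e$ is $\theta_e\in(-\pi,\pi)$, positive at convex edges. A dot denotes a sum over edges, $\one=(1,\dots,1)$, and $L=\one\cdot\ell$. The Regge action on shell is $S=\ell\cdot\theta$. Under any motion of the vertices, Schl\"afli's identity gives
\begin{equation}\label{schlafli}
\ell\cdot d\theta=0,\qquad dS=\theta\cdot d\ell .
\end{equation}

In the quantum theory each edge carries a spin $j_e$. For a triangle $f$ and a side $e$ of $f$, put $J_f=\sum_{e'\subset f}j_{e'}$ and $k_{fe}=J_f-2j_e$. The spins are admissible if all $k_{fe}$ are non-negative integers, and sums over $j$ run over admissible spins.

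Fill $\Sigma$ with any number of tetrahedra. Once interior vertices are gauge fixed, the Ponzano--Regge sum over interior spins equals the evaluation $W[j]$ of the planar trivalent spin network $\Gamma$ dual to $\Sigma$ \cite{PR,BN,DGH}. We use intertwiners of unit norm and Penrose's sign convention, and we absorb boundary weights in the state. For one tetrahedron $W[j]$ is the $\{6j\}$ symbol. Since $W[j]$ is a contraction of unit tensors, $|W[j]|\le1$.

We need three properties of this kernel. The first is Westbury's theorem \cite{Westbury,BCL}, an identity of power series in one variable $Y_e$ per edge:
\begin{equation}\label{westbury}
\sum_j W[j]\,\omega[j]\prod_eY_e^{2j_e}=\frac1{P(Y)^2},\qquad
\omega[j]=\prod_f\sqrt{\frac{(J_f+1)!}{\prod_{e\subset f}k_{fe}!}},\qquad
P(Y)=\sum_{c}\prod_{e\in c}Y_e .
\end{equation}
The last sum is over disjoint unions $c$ of cycles of $\Gamma$, including the empty one.

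Next, let $t_{fe}$ be the tangent of half the angle of $f$ opposite to $e$. If $f,f'$ are the triangles sharing $e$, define
\begin{equation}\label{Y}
\eta_e(\ell)=\log(t_{fe}\,t_{f'e}),\qquad Y_e(\ell,\theta)=e^{(\eta_e+i\theta_e)/2}.
\end{equation}
The second property was proposed by Livine and Bonzom \cite{LB} and proved by Lis \cite{Lis}:
\begin{equation}\label{zero}
P\big(Y(\ell,\theta)\big)=0\quad\text{whenever $(\ell,\theta)$ come from an embedding of $\Sigma$.}
\end{equation}
The third holds for any lengths obeying the strict triangle inequalities and any real angles:
\begin{equation}\label{simple}
\text{the zeros of }\mu\mapsto P\big(Y(\ell,\theta)/\mu\big)\text{ satisfy }|\mu|\le1,\text{ and those with }|\mu|=1\text{ are simple.}
\end{equation}
It follows from the method of \cite{Lis14,Lis}, and we prove it in Appendix \ref{appA}.

\section{The boundary state}\label{state}

We want states peaked on the spins $\lambda\ell_e$ and the angles $\theta_e$, where $\lambda$ is a large scale. We use two families.

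The first is obtained by multiplying the weight in (\ref{westbury}) by a Poisson distribution for the total length. With $N=2\,\one\cdot j$ and $\Lambda=2L\lambda$, we set
\begin{equation}\label{poisson}
\Psi_\lambda[j]=a_\lambda[j;\ell]\,e^{i\theta\cdot j},\qquad
a_\lambda[j;\ell]=e^{-\Lambda}\frac{\Lambda^N}{N!}\;\omega[j]\;e^{\eta(\ell)\cdot j}.
\end{equation}
We call this the Poisson state. To see that it is semi-classical, introduce
\[
H(j)=\frac12\sum_f\Big(J_f\log J_f-\sum_{e\subset f}k_{fe}\log k_{fe}\Big).
\]
This function is homogeneous of degree one, because $\sum_ek_{fe}=J_f$. The half-angle formula $t_{fa}^2=k_{fb}k_{fc}/(J_fk_{fa})$ gives $\nabla H(\ell)=-\eta(\ell)$. The matrix $Q=-H''(\ell)=\partial\eta/\partial\ell$ satisfies
\[
\delta\ell\cdot Q\,\delta\ell=\frac12\sum_f\Big(\sum_{e\subset f}\frac{(\delta k_{fe})^2}{k_{fe}}-\frac{(\delta J_f)^2}{J_f}\Big)\ge0
\]
by the Cauchy--Schwarz inequality. Equality requires each triangle to be rescaled, so the kernel of $Q$ is spanned by $\ell$. Hence
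\begin{equation}\label{alpha0}
\alpha_0=Q+\frac2L\,\one\one^T
\end{equation}
is positive definite.

By Stirling's formula, $\sqrt\lambda\,a_\lambda[\lambda r;\ell]$ equals $e^{\lambda\Phi(r)}$ times a series in $1/\lambda$ with smooth coefficients and positive first term. The exponent is
\[
\Phi(r)=H(r)+\eta(\ell)\cdot r+2\Big(\one\cdot r-L-(\one\cdot r)\log\frac{\one\cdot r}{L}\Big).
\]
It is concave, with $\Phi(\ell)=0$, $\nabla\Phi(\ell)=0$ and $\Phi''(\ell)=-\alpha_0$. In terms of $z=(j-\lambda\ell)/\sqrt\lambda$, we obtain
\begin{equation}\label{stirling}
\sqrt\lambda\;a_\lambda[j;\ell]\longrightarrow c(\ell)\,e^{-\frac12z\cdot\alpha_0z},\qquad c(\ell)>0 .
\end{equation}
Reading factorials as Gamma functions, the convergence holds with all derivatives, locally uniformly in $z$ and $\ell$. Thus the Poisson state is asymptotically a Gaussian of width $\sqrt\lambda$, as in \cite{Rovelli,Speziale}.

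The second family has an arbitrary profile, and allows a set $F$ of edges to be frozen:
\begin{equation}\label{general}
\Psi_\lambda^g[j]=g(z)\,e^{i\theta\cdot j}\prod_{e\in F}\delta_{j_e,\lambda\ell_e},
\end{equation}
where $g$ is a Schwartz function on $\R^E$. The Gaussian states have $g=e^{-z\cdot\alpha z/2}$, with $\alpha$ complex symmetric and $\re\alpha>0$. The scale $\lambda$ tends to infinity through values for which the frozen spins extend to an admissible labelling.

We assume that $F$ is \emph{reducible}. This means that for every non-empty $F'\subset F$, some vertex meets either exactly one edge of $F'$, or exactly two that are sides of one triangle. The empty set is reducible, and so is every forest, such as a family of disjoint time-like edges joining two hyperplanes. So are the four edges that define the time gauge of \cite{Speziale,LSW,BLSS}.

\section{The field insertions}\label{field}

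As in \cite{Speziale}, the metric perturbation is the relative change of the squared length,
\begin{equation}\label{h}
h_e=\frac{(j_e+\frac12)^2-(\lambda\ell_e+\frac12)^2}{(\lambda\ell_e)^2}
=\frac{2\eps z_e}{\ell_e}+\frac{\eps^2z_e^2+\eps^3z_e}{\ell_e^2},\qquad \eps=\lambda^{-1/2}.
\end{equation}
It represents $h_{ab}\hat e^a\hat e^b$, where $\hat e$ is the unit vector along $e$. The three sides of a triangle determine the three components of $h_{ab}$ there. So the matrix $W_{ee'}$ carries the whole boundary tensor $W_{abcd}$.

The discrete diffeomorphisms are displacements $\xi$ of the vertices. Let $X$ be the space of displacements modulo rigid motions; its dimension is $3V-6=E$. Write
\[
\delta\ell=R\,\xi,\qquad\delta\theta=\Theta\,\xi
\]
for the first order variations. If $\xi$ is interpolated linearly, then $2(R\xi)_e/\ell_e=\hat e^a\hat e^b(\partial_a\xi_b+\partial_b\xi_a)$. The kernel of $R$ consists of the infinitesimal flexes of the polyhedron. Applying $d$ to (\ref{schlafli}) gives
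\begin{equation}\label{sym}
R\xi\cdot\Theta\xi'=R\xi'\cdot\Theta\xi .
\end{equation}
When $R$ is invertible, $G=\Theta R^{-1}$ is the Hessian of the Regge action. In general $G$ does not exist, and the form (\ref{sym}) takes its place.

Let $X_F$ be the subspace of displacements with $(R\xi)_e=0$ for $e\in F$, and let $\bar X_F=X_F/\ker R$. By (\ref{sym}), the form $A=R^T(\alpha R+i\Theta)$ is symmetric and well defined on $\bar X_F$. Its real part is positive there. We can therefore invert it on $\bar X_F$ and define
\begin{equation}\label{C}
C_{\alpha,F}=R\,\big(R^T\alpha R+i\,R^T\Theta\big)^{-1}R^T .
\end{equation}
By construction,
\begin{equation}\label{ward}
C_{\alpha,F}\,(\alpha R+i\Theta)\,\xi=R\,\xi\qquad\text{for all }\xi\in X_F .
\end{equation}

The $E\times E$ matrix $\alpha R+i\Theta$ is invertible even when $R$ is not. Indeed, suppose it annihilates a complex $\xi$. Multiplying by $(R\xi)^\dagger$ and taking the real part gives $R\xi=0$, hence also $\Theta\xi=0$. A displacement that preserves all lengths and all dihedral angles is a rigid motion. In particular, (\ref{ward}) determines $C_{\alpha,\emptyset}$ uniquely.

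\section{Graviton propagator}

We begin with the Poisson state and its generating function $Z_\lambda(u)=\sum_jW[j]\Psi_\lambda[j]e^{u\cdot j}$. The sum converges absolutely for all complex $u$, because $\omega[j]$ grows at most exponentially in $N$. Now $N$ is the total degree in $Y$ of a term of (\ref{westbury}), and $\Lambda^N/N!=\oint\frac{d\mu}{2\pi i\mu}e^{\Lambda\mu}\mu^{-N}$. Therefore, on a large circle,
\begin{equation}\label{contour}
Z_\lambda(u)=\oint\frac{d\mu}{2\pi i\,\mu}\;\frac{e^{\Lambda(\mu-1)}}{P(Ye^{u/2}/\mu)^2}.
\end{equation}
This is exact at every scale, and it is a finite sum of residues.

At $u=0$, (\ref{zero}) and (\ref{simple}) show that $\mu=1$ is a simple zero of $P$ and that every other zero has $\re\mu<1$. For $u$ in a small polydisc the simple zero continues to a holomorphic function $\mu(u)$. The other singularities stay inside a fixed contour on which $\re\mu\le\re\mu(u)-2\gamma$, for some $\gamma>0$.

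To compute the dominant residue, put $\mu=\mu(u)e^{-w}$ and expand $P=P'w+\frac12P''w^2+\dots$. The double pole gives
\begin{equation}\label{residue}
Z_\lambda(u)=e^{\Lambda(\mu(u)-1)}\Big[\rho(u)\big(\Lambda+\beta(u)\big)+O(e^{-2\gamma\Lambda})\Big],
\qquad\rho=\frac{\mu(u)}{P'^2},\quad\beta=\frac{P''}{\mu(u)P'} .
\end{equation}
The estimate is uniform in $u$, so it can be differentiated by Cauchy's formula. The functions $\mu,\rho,\beta$ do not depend on $\lambda$.

It remains to find the derivatives of $\mu(u)$, which we do by moving the polyhedron. For vertex positions $x'$ near $x$, let $u(x')=(\eta+i\theta)(x')-(\eta+i\theta)(x)$. Then $Ye^{u(x')/2}$ is the point (\ref{Y}) of the displaced polyhedron, and (\ref{zero}) gives $\mu(u(x'))=1$. Differentiating,
\[
\nabla\mu\cdot(QR+i\Theta)=0\qquad\text{at every }x' .
\]
The matrix $QR+i\Theta$ differs from the invertible matrix $\alpha_0R+i\Theta$ by a term of rank one. So its left kernel has dimension at most one. That kernel contains $\ell$, by $Q\ell=0$ and (\ref{schlafli}), and hence $\nabla\mu$ is proportional to $\ell$. The factor is fixed by the scaling $\mu(u+c\one)=e^{c/2}\mu(u)$, which gives $\one\cdot\nabla\mu=\mu/2$. Thus
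\begin{equation}\label{grad}
\nabla\mu\big(u(x')\big)=\frac{\ell(x')}{2L(x')} .
\end{equation}
We now differentiate (\ref{grad}) and the scaling relation once more. At $u=0$ this gives
\[
2L\,\mu''\,(QR+i\Theta)=R-\frac1L\,\ell\,\one^TR,\qquad 2L\,\mu''\,\one=\frac\ell2 .
\]
With (\ref{alpha0}), these combine into $2L\mu''(\alpha_0R+i\Theta)=R$. By (\ref{ward}),
\begin{equation}\label{hess}
2L\,\mu''(0)=C_{\alpha_0,\emptyset}.
\end{equation}

We can now read off the correlators. By (\ref{residue}), (\ref{grad}) and (\ref{hess}), we have $\mean{j}=\lambda\ell+O(1)$, the covariance is $\lambda C_{\alpha_0,\emptyset}+O(1)$, and all higher cumulants are $O(\lambda)$. This fixes the leading term of $\mean{h_eh_{e'}}$. Moreover, up to exponentially small terms, every moment of the spins is a polynomial in $\Lambda$ divided by $\Lambda+\beta(0)$. Since $\lambda^4h_eh_{e'}$ is a polynomial in $j$ and $\lambda$, we have shown the following.

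\begin{result}\label{r1}
For any embedded $\Sigma$, the connected $n$-point functions of the Poisson state are
\begin{equation}\label{cumulants}
\mean{j_{e_1}\cdots j_{e_n}}_c=\partial_{u_{e_1}}\cdots\partial_{u_{e_n}}
\Big[\Lambda\,\mu+\log\rho+\log(\Lambda+\beta)\Big]_{u=0}+O(e^{-\gamma\Lambda}).
\end{equation}
There are matrices $w^{(2)},\dots,w^{(5)}$, independent of $\lambda$, such that
\begin{equation}\label{main}
W_{ee'}=\frac{4\,(C_{\alpha_0,\emptyset})_{ee'}}{\ell_e\ell_{e'}\,\lambda}
+\sum_{n=2}^4\frac{w^{(n)}_{ee'}}{\lambda^n}
+\frac{w^{(5)}_{ee'}}{\lambda^4\,\big(2L\lambda+\beta(0)\big)}+O(e^{-\gamma\Lambda}).
\end{equation}
In particular, the loop expansion converges for $2L\lambda>|\beta(0)|$.
\end{result}

The opposite orientation was discarded in \cite{Speziale} because it oscillates rapidly. No such step is needed here, since everything except the background lies in the exponentially small remainder.

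The same formula controls the states (\ref{general}), because they are superpositions of Poisson states with shifted lengths and angles. We carry out this superposition in Appendix \ref{appB}, with the following outcome.

\begin{result}\label{r2}
Let $\Sigma$ be embedded and $F$ reducible. There are tempered distributions $D_n$, of parity $(-1)^n$, such that every Schwartz profile $g$ has the asymptotic expansion
\begin{equation}\label{kernel}
\sum_jW[j]\,\Psi^g_\lambda[j]\sim\lambda^{\frac{3-|F|}2}\sum_{n\ge0}\lambda^{-n/2}D_n(g),
\qquad
D_0(g)=c\int_{\bar X_F}d\xi\;g(R\xi)\,e^{-\frac i2R\xi\cdot\Theta\xi},
\end{equation}
with $c\ne0$. For a Gaussian state, $W_{ee'}$ has a complete asymptotic expansion in powers of $1/\lambda$, and
\begin{equation}\label{gauss}
W_{ee'}=\frac{4\,(C_{\alpha,F})_{ee'}}{\ell_e\ell_{e'}\,\lambda}+O(\lambda^{-2}).
\end{equation}
\end{result}

The second statement follows from the first. Apply (\ref{kernel}) to the Gaussian and to its products with the monomials in (\ref{h}). The leading integral is a non-zero Gaussian integral in which $R\xi$ has covariance $C_{\alpha,F}$. Odd powers of $\eps$ cancel, because (\ref{h}) is invariant under $(\eps,z)\mapsto(-\eps,-z)$. The weight $\prod_e(2j_e+1)$ used in \cite{Speziale} is proportional to a polynomial with the same invariance and non-zero constant term, so including it does not change (\ref{gauss}).

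The distribution $D_0$ is the kernel of linearised Regge calculus. It replaces the oscillator kernel of \cite{Speziale} on a general triangulation.

\section{Ward identities}

We can now address the question of gauge. By (\ref{C}), the leading propagator is the correlator of $\partial_a\xi_b+\partial_b\xi_a$ for a displacement field with covariance $A^{-1}/\lambda$. Conversely, let $\Xi$ be any complex symmetric covariance on $\bar X_F$ with positive real part. Since $R$ is injective on $\bar X_F$, the equation $R^T\alpha R=\Xi^{-1}-iR^T\Theta$ has a solution with $\re\alpha>0$. So the state alone decides which pure gauge propagator appears, and it can be made arbitrarily small.

The relations (\ref{ward}) are the Ward identities, three for each vertex. Consider a vertex $v$ inside a flat face, and let $\xi$ move $v$ along the normal. Then $R\xi=0$, so $C_{\alpha,F}\,\sigma=0$ with $\sigma=\Theta\xi\neq0$, for every $\alpha$.

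The vector $\sigma$ has a simple meaning. It is supported on the $2d$ edges of the $d$ triangles around $v$, and by (\ref{sym}) it annihilates the image of $R$. Planar displacements produce a $(2d-1)$-dimensional space of variations of these lengths. The linearised deficit angle of $\Sigma$ at $v$ also annihilates this space, so it is proportional to $\sigma\cdot\delta\ell$. Thus the propagator obeys the discrete form of the constraint $\partial_a\partial_bh_{ab}-\partial^2h_{aa}=0$. In two spatial dimensions this removes the whole transverse part of $h_{ab}$.

To count modes, let $\Delta\subset\Sigma$ be a triangulated disc without frozen edges, for instance the initial hyperplane. If it has $m$ interior vertices and $n$ rim vertices, it has $3m+2n-3$ edges. Suppose that the state factorises, so that $\alpha$ does not couple these edges to the others. For $\xi$ supported on the interior vertices, both $R\xi$ and $(\alpha R+i\Theta)\xi$ are supported in $\Delta$. The latter vectors span a space of dimension $3m$, because $\alpha R+i\Theta$ is invertible. By (\ref{ward}), the block of $C_{\alpha,F}$ that connects $\Delta$ to its complement annihilates this space. We conclude:

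\begin{result}\label{r3}
The matrices $C_{\alpha,F}$ in (\ref{gauss}) are exactly the pure gauge ones, $R\,\Xi\,R^T$ with $\re\Xi>0$ on $\bar X_F$. Suppose the state factorises across the rim of a disc $\Delta$ with $n$ rim vertices and no frozen edges. Then the leading correlations between $\Delta$ and its complement have rank at most $2n-3$, whatever the number of interior vertices of $\Delta$.
\end{result}

It was suggested in \cite{Speziale} that a lattice would contribute an oscillator for each of its momenta. Result \ref{r3} shows that this does not happen: refining the interior of a hyperplane cannot raise the number of propagating modes above a bound set by its rim. This agrees with the absence of local degrees of freedom in 3d gravity.

\section{Dependence on the distance}

By (\ref{main}) and (\ref{gauss}), the inverse power law of \cite{Speziale} holds on every triangulation as a law for dilations: the leading propagator scales as $1/\lambda$. By Result \ref{r3}, its dependence on the separation of two edges at fixed mesh is a property of the state.

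Let us check that (\ref{old}) is recovered. Take the equilateral tetrahedron with $\ell_e=1$ and $\lambda=j_0$. The entries of $G$ are $-\sqrt2/3$ on the diagonal and $-\sqrt2$ for opposite edges \cite{Speziale}. Since $G\ell=0$, they are $\sqrt2/3$ for adjacent edges. Freeze four edges and take $\alpha=4/3$. On the two free edges, (\ref{C}) becomes
\[
C_{\alpha,F}=\frac34\begin{pmatrix}1+i\cot\vartheta&-i/\sin\vartheta\\-i/\sin\vartheta&1+i\cot\vartheta\end{pmatrix}^{-1}
=\frac38\begin{pmatrix}1&e^{i\vartheta}\\e^{i\vartheta}&1\end{pmatrix},
\]
and (\ref{gauss}) gives (\ref{old}) with error $O(j_0^{-2})$.

The short scale corrections were fitted numerically in \cite{Speziale}. For the Poisson state, with all six edges fluctuating, we can write them down. When all its arguments equal $y$,
\[
P=1+4y^3+3y^4=(1+y)^2(3y^2-2y+1).
\]
The background is the root $Y=(1+i\sqrt2)/3$, and $\Lambda=12j_0$. Put $\tau=Y/(1+Y)=(2+i\sqrt2)/6$. The derivatives with respect to $w=\log(y/Y)$ are
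\[
P'=12Y^3(1+Y),\qquad\beta=P''/P'=3+\tau,\qquad P'''/P'=9+7\tau .
\]

By symmetry, the matrix $\mean{j_ej_{e'}}_c$ has three eigenvalues. We write $\kappa_1$ for the one on $\one$. We write $\kappa_2$ for the one on vectors orthogonal to $\one$ that are even under the exchange of opposite edges, and $\kappa_3$ for the one on odd vectors. The first follows from (\ref{residue}), since the source $u=c\one$ replaces $\Lambda$ by $e^{c/2}\Lambda$ in $e^{\Lambda}Z_\lambda$.

For the other two, take $u=2s\,v$ with $v$ a unit eigenvector. Then $P$ changes by $s^2y^m+O(s^3)$, with $m=4$ for $\kappa_2$ and $m=3$ for $\kappa_3$. So $4\kappa Z_\lambda$ is the integral (\ref{contour}) with $P^{-2}$ replaced by $-4y^mP^{-3}$. The triple pole gives
\[
\kappa\simeq\frac{Y^m}{2P'}\;\frac{(\Lambda-m)^2+\Lambda+3\beta(\Lambda-m)+3\beta^2-P'''/P'}{\Lambda+\beta}.
\]
Simplifying,
\begin{align}
\kappa_1&\simeq\frac1{24}\Big[\Lambda+\frac{(3+\tau)\Lambda}{(\Lambda+3+\tau)^2}\Big],\nonumber\\
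\kappa_2&\simeq\frac{\tau}{24}\Big[\Lambda-1+2\tau+\frac{\tau^2-6\tau+1}{\Lambda+3+\tau}\Big],\label{kappa}\\
\kappa_3&\simeq\frac{1-\tau}{24}\Big[\Lambda+1+2\tau+\frac{\tau^2-5\tau-3}{\Lambda+3+\tau}\Big].\nonumber
\end{align}
The omitted poles are $\mu=e^{i\vartheta}$ and $\mu=-Y$. Both have real part $-1/3$ and order at most six, so the error in (\ref{kappa}) is $O(j_0^4\,e^{-16j_0})$. The connected correlator is $\frac16\kappa_1+\frac13\kappa_2\pm\frac12\kappa_3$ for equal ($+$) and opposite ($-$) edges, and $\frac16(\kappa_1-\kappa_2)$ for adjacent ones.

This calculation also gives an independent check of (\ref{hess}). The eigenvalues of $\alpha_0+iG$ are $2$, $4-2\sqrt2\,i$ and $(8+2\sqrt2\,i)/3$. Their inverses are $\frac12$, $\frac\tau2$ and $\frac{1-\tau}2$, which are the coefficients of $j_0$ in (\ref{kappa}).

\section{Conclusions}

We have extended the 3d spinfoam graviton from one tetrahedron to any triangulated polyhedral ball, including balls with flat faces. All components of the free propagator are given by (\ref{C}). They are pure gauge, and the Ward identities leave no local propagating modes. For the Poisson state, the corrections of all orders sum to a rational function of the scale.

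Our results have three limitations. The insertions lie on the boundary, as in (\ref{def}), and we have not treated interior edges. The constants in our estimates depend on $\Sigma$, so we do not control a limit in which the mesh is refined while $\lambda$ grows. Finally, the summation (\ref{main}) is special to the Poisson state, and Result \ref{r3} concerns the leading order.

\appendix

\section{Zeros of the polynomial $P$}\label{appA}

The block decomposition used here, its spectrum, and the transport rule (\ref{transport}) are due to Lis \cite{Lis14,Lis}. We rederive them in the form we need.

Draw $\Gamma$ in the plane with straight links, and consider vectors $v_{fe}$ indexed by a triangle and one of its sides. Let $\psi_{ab}=-\psi_{ba}\in(-\pi,\pi)$ be the turning angle of a path that enters the node $f$ along $a$ and leaves along $b$. Define a Hermitian matrix $B=\bigoplus_fB_f$ with zero diagonal, and a unitary matrix $U$, by
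\[
(B_f)_{ab}=\sqrt{t_{fa}t_{fb}}\;e^{i\psi_{ab}/2},\qquad(Uv)_{fe}=e^{i\theta_e/2}\,v_{f'e}.
\]
The Kac--Ward formula \cite{KW} states that $\det(1-UB/\mu)=P(Y/\mu)^2$.

At each node $\psi_{ab}+\psi_{bc}+\psi_{ca}=\pm\pi$, so $\det B_f=0$. The half angles of a triangle satisfy $t_{fa}t_{fb}+t_{fb}t_{fc}+t_{fc}t_{fa}=1$. Hence $B_f$ has eigenvalues $0,\pm1$. It follows that $\|UB\|\le1$, and all zeros have $|\mu|\le1$.

Let $\mathcal V_f$ be the two-dimensional range of $B_f$, and let $\delta_a$ be the coordinate vector of a side $a$. The vectors $B_f\delta_a$ and $B_f^2\delta_a$ are non-zero, and they are orthogonal because $(B_f^3)_{aa}=(B_f)_{aa}=0$. So $(Bv)_{fa}$ and $v_{fa}$ are coordinates on $\mathcal V_f$.

Suppose $UBv=\mu v$ with $|\mu|=1$. Then $\|Bv\|=\|v\|$, so $v_f\in\mathcal V_f$ for every $f$. The eigenvalue equation at an edge $a$ reads
\begin{equation}\label{transport}
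v_{f'a}=\mu^{-1}e^{i\theta_a/2}\,(Bv)_{fa},\qquad(Bv)_{f'a}=\mu\,e^{-i\theta_a/2}\,v_{fa}.
\end{equation}
This is an invertible transport $\mathcal V_f\to\mathcal V_{f'}$. So $v$ is determined by one $v_f$, and the eigenspace has dimension at most two. There are no Jordan blocks at $\mu$, since the powers of $UB$ are bounded. Thus $P^2$ vanishes to order at most two, which proves (\ref{simple}).

We also need to know that the frozen angles are determined by the other data. Let $\mathcal L$ be the lattice of $\phi\in(2\pi\Z)^F$ such that each vertex meets an even number of edges with $\phi_e\notin4\pi\Z$. We claim that, for the background $(\ell,\theta)$ and reducible $F$,
\begin{equation}\label{unique}
\phi\in\R^F\ \text{ and }\ P\big(Y(\ell,\theta+\phi)\big)=0\quad\Longrightarrow\quad\phi\in\mathcal L .
\end{equation}

At $\phi=0$ the eigenspace for $\mu=1$ has dimension exactly two, so the transport around every closed path is the identity. Shifting $\theta_a$ by $\phi_a$ composes (\ref{transport}) with $e^{i\phi_a\sigma_a/2}\in\mathrm{SU}(\mathcal V_f)$, where $\sigma_a$ is $+1$ on $B_f\delta_a$ and $-1$ on $B_f^2\delta_a$. For two sides $a,b$ of $f$ we have $\sigma_a\ne\pm\sigma_b$. Indeed, $B_f^2\delta_a$ has non-zero products $(B_f)_{ba}$ and $(B_f^2)_{ba}$ with the two eigenvectors of $\sigma_b$.

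Suppose that $F'=\{e:\phi_e\notin2\pi\Z\}$ is non-empty. By reducibility there is a vertex meeting $F'$ at which all edges of $F'$ are among two sides $a,b$ of one triangle. The transport around this vertex is $\pm e^{-i\phi_b\sigma_b/2}e^{i\phi_a\sigma_a/2}$. It fixes a non-zero vector, so it is the identity. Then $\sin(\phi_a/2)\,\sigma_a=\pm\sin(\phi_b/2)\,\sigma_b$, so both sines vanish, which is a contradiction. Hence $\phi\in(2\pi\Z)^F$. The transport around each vertex is now a sign, which must be $+1$. This proves (\ref{unique}).

For $\phi\in\mathcal L$, the edges with $\phi_e\notin4\pi\Z$ form a cycle mod 2, so they bound a set of triangles. As every $J_f$ is an integer, $e^{i\phi\cdot j}=1$ for all admissible $j$. Let $\Omega$ be the closed Voronoi cell of $\mathcal L$ around $0$. Orthogonality of characters gives, for admissible $j$,
\begin{equation}\label{delta}
\prod_{e\in F}\delta_{j_e,\lambda\ell_e}=\frac1{|\Omega|}\int_\Omega d\phi\;e^{i\phi\cdot(j-\lambda\ell)} .
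\end{equation}

\section{Expansion for a general boundary state}\label{appB}

Here we prove (\ref{kernel}). Fix a closed ball $\mathcal U$ around $\ell$ on which the triangle inequalities are strict. For $\ell'\in\mathcal U$ and real $\theta'$, let
\[
Z_\lambda(\ell',\theta')=\sum_jW[j]\,a_\lambda[j;\ell']\,e^{i\theta'\cdot j}.
\]
This is given by (\ref{contour}) with $u=0$, $Y=Y(\ell',\theta')$ and $\Lambda=2\lambda\,\one\cdot\ell'$. The data $(\ell',\theta')$ need not come from a polyhedron. Below, $\lambda\ge1$, and $c,c',c_M$ are positive constants independent of $\lambda$.

\medskip\noindent\emph{A uniform bound.} Near a point $(\ell',\theta')$ where $P(Y)\neq0$, (\ref{simple}) lets us enclose all poles by a fixed contour in $\re\mu<1$. There $Z_\lambda$ is exponentially small. Near a point where $P(Y)=0$ the zero is simple, so (\ref{residue}) holds uniformly, with $|\mu|\le1$. The angles range over a torus, and compactness gives
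\begin{equation}\label{b1}
|Z_\lambda(\ell',\theta')|\le c\,\lambda .
\end{equation}

\medskip\noindent\emph{Decay in the frozen angles.} Let $\ell+\eps y\in\mathcal U$, $q\in\R^E$ and $\eps p\in\Omega$, and put $s=|y|+|q|$. We claim that for every $M$,
\begin{equation}\label{b2}
|Z_\lambda(\ell+\eps y,\theta+\eps q+\eps p)|\le c_M\,\lambda\,\Big(\frac{1+s}{1+|p|}\Big)^M .
\end{equation}
First note that $R^T\phi\ne0$ for every non-zero $\phi\in\R^F$. Indeed, apply reducibility to the support of $\phi$. At the resulting vertex, $R^T\phi$ is a non-trivial combination of at most two independent edge directions. Since $\re A>0$ implies $\re A^{-1}>0$, the matrix $\re C_{\alpha_0,\emptyset}$ is positive definite on $\R^F$.

Near the background, $1-\re\mu$ is a smooth non-negative function of $(\ell',\theta')$ which vanishes at $(\ell,\theta)$. By (\ref{hess}), its Hessian in the frozen angles is $\re C_{\alpha_0,\emptyset}/2L$. So for some $\delta>0$,
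\[
\lambda\,(1-\re\mu)\ge c\,|p|^2-c's^2\qquad\text{when }\eps s,\ \eps|p|<\delta .
\]
In this region, (\ref{b2}) follows from (\ref{residue}) if $c|p|^2\ge2c's^2$, and from (\ref{b1}) otherwise.

Next, by (\ref{unique}) and compactness, there is $\delta'\in(0,\delta)$ such that $P(Y)\neq0$ when $\eps|p|\ge\delta$ and $\eps s\le\delta'$. There $Z_\lambda$ is exponentially small, while $|p|\le c\sqrt\lambda$. Finally, if $\eps s>\delta'$ then $|p|\le cs$, and (\ref{b1}) suffices. This proves (\ref{b2}).

\medskip\noindent\emph{Decomposition into Poisson states.} Choose an even $\chi\in C_c^\infty(\R^E)$ with $\sum_{y\in\Z^E}\chi(z-y)=1$, and split $g$ accordingly. The pieces with $\ell+\eps y\notin\mathcal U$ contribute $O(\lambda^{-\infty})$, because $|W|\le1$ and $g$ decreases rapidly. For the others, put $\ell'=\ell+\eps y$ and define $\hat g_y$ by
\[
\frac{g(y+\zeta)\,\chi(\zeta)}{\sqrt\lambda\;a_\lambda[\lambda\ell'+\sqrt\lambda\,\zeta;\ell']}=\int dq\;\hat g_y(q)\,e^{iq\cdot\zeta}.
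\]
By (\ref{stirling}), $\hat g_y(q)$ decreases faster than any power of $|y|+|q|$, uniformly for large $\lambda$. Using (\ref{delta}) with $\phi=\eps p$, we obtain
\begin{equation}\label{super}
\sum_jW[j]\Psi_\lambda^g[j]=\frac{\lambda^{\frac{1-|F|}2}}{|\Omega|}\sum_y\int dq\int_{\Omega/\eps}dp\;
\hat g_y(q)\,e^{-iq\cdot y-i(p+q)\cdot\ell/\eps}\,Z_\lambda(\ell+\eps y,\theta+\eps q+\eps p)+O(\lambda^{-\infty}).
\end{equation}

\medskip\noindent\emph{The expansion.} By (\ref{b2}) and the decay of $\hat g_y$, we can restrict (\ref{super}) to $|y|+|q|+|p|\le\lambda^{1/10}$, with error $O(\lambda^{-\infty})$. In this region (\ref{residue}) applies, with $u=\eta(\ell')-\eta(\ell)+i\eps(p+q)$ and $\Lambda=2\lambda\,\one\cdot\ell'$.

By (\ref{grad}) and $Q\ell=0$, the linear term of $\Lambda(\mu-1)$ is $i(p+q)\cdot\ell/\eps$. It cancels the large phase in (\ref{super}). The rest of the exponent is $\eps^{-2}$ times a smooth function of $(\eps y,\eps q,\eps p)$ that vanishes to second order. Its quadratic part has non-positive real part, and its higher terms are $O(\lambda^{-1/5})$.

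We expand these higher terms, the prefactor in (\ref{residue}), and the Stirling series in $\hat g_y$, to any fixed order in $\eps$. The exponential of the quadratic part is, in modulus, a constant times the pointwise limit of $|Z_\lambda|/\lambda$. It therefore obeys (\ref{b2}) without the factor $\lambda$. So each term, and the remainder, is summable over all $y,q,p$, with a bound given by finitely many Schwartz seminorms of $g$.

This proves the expansion (\ref{kernel}) with tempered coefficients $D_n$. Apart from $g$, every factor is invariant under the simultaneous reversal of $\eps,y,\zeta,q,p$. Hence $D_n$ has parity $(-1)^n$.

\medskip\noindent\emph{The leading term.} By density it is enough to find $D_0$ for compactly supported $g$. We can then repeat the calculation with the single piece $y=0$. Let $\hat g$ be the Fourier transform of $g(z)e^{z\cdot\alpha_0z/2}$. From (\ref{stirling}), (\ref{residue}) and (\ref{hess}), up to non-zero constants,
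\[
D_0(g)\propto\int_{\R^F}dp\int dq\;\hat g(q)\,e^{-\frac12(p+q)\cdot C_{\alpha_0,\emptyset}(p+q)} .
\]
By (\ref{C}), the Gaussian in this integral is proportional to
\[
\int_{X/\ker R}d\xi\;\exp\Big(i(p+q)\cdot R\xi-\frac12R\xi\cdot\alpha_0R\xi-\frac i2R\xi\cdot\Theta\xi\Big).
\]
The integral over $q$ produces $g(R\xi)$ and cancels the term in $\alpha_0$. The map $\xi\mapsto(R\xi)_{e\in F}$ is onto, because $R^T$ is injective on $\R^F$. So by Fourier inversion the integral over $p$ restricts $\xi$ to $\bar X_F$. This is the formula for $D_0$ in (\ref{kernel}).

\begin{thebibliography}{99}

\bibitem{MR} L.~Modesto and C.~Rovelli, ``Particle scattering in loop quantum gravity,'' Phys.\ Rev.\ Lett.\ {\bf 95} (2005) 191301.

\bibitem{Rovelli} C.~Rovelli, ``Graviton propagator from background-independent quantum gravity,'' Phys.\ Rev.\ Lett.\ {\bf 97} (2006) 151301 [gr-qc/0508124].

\bibitem{Speziale} S.~Speziale, ``Towards the graviton from spinfoams: the 3d toy model,'' JHEP {\bf 05} (2006) 039 [gr-qc/0512102].

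\bibitem{LSW} E.~R.~Livine, S.~Speziale and J.~L.~Willis, ``Towards the graviton from spinfoams: higher order corrections in the 3d toy model,'' Phys.\ Rev.\ D {\bf 75} (2007) 024038 [gr-qc/0605123].

\bibitem{BLSS} V.~Bonzom, E.~R.~Livine, M.~Smerlak and S.~Speziale, ``Towards the graviton from spinfoams: the complete perturbative expansion of the 3d toy model,'' Nucl.\ Phys.\ B {\bf 804} (2008) 507 [arXiv:0802.3983].

\bibitem{DGH} R.~J.~Dowdall, H.~Gomes and F.~Hellmann, ``Asymptotic analysis of the Ponzano-Regge model for handlebodies,'' arXiv:0909.2027.

\bibitem{CM} F.~Costantino and J.~March\'e, ``Generating series and asymptotics of classical spin networks,'' arXiv:1103.5644.

\bibitem{BCL} V.~Bonzom, F.~Costantino and E.~R.~Livine, ``Duality between spin networks and the 2D Ising model,'' Commun.\ Math.\ Phys.\ {\bf 344} (2016) 531 [arXiv:1504.02822].

\bibitem{Westbury} B.~W.~Westbury, ``A generating function for spin network evaluations,'' Banach Center Publ.\ {\bf 42} (1998) 447.

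\bibitem{LB} E.~R.~Livine and V.~Bonzom, ``2d Ising critical couplings from quantum gravity,'' Phys.\ Rev.\ D {\bf 111} (2025) 046003 [arXiv:2405.01253].

\bibitem{Lis} M.~Lis, ``Zeros of planar Ising models via flat SU(2) connections,'' Commun.\ Math.\ Phys.\ {\bf 407}, article 6 [arXiv:2409.19639].

\bibitem{Lis14} M.~Lis, ``Phase transition free regions in the Ising model via the Kac--Ward operator,'' arXiv:1306.2253.

\bibitem{BR} E.~A.~Bender and L.~B.~Richmond, ``Central and local limit theorems applied to asymptotic enumeration II: multivariate generating functions,'' J.\ Combin.\ Theory A {\bf 34} (1983) 255.

\bibitem{RW} M.~Ro\v{c}ek and R.~M.~Williams, ``Quantum Regge calculus,'' Phys.\ Lett.\ B {\bf 104} (1981) 31.

\bibitem{DFS} B.~Dittrich, L.~Freidel and S.~Speziale, ``Linearized dynamics from the 4-simplex Regge action,'' Phys.\ Rev.\ D {\bf 76} (2007) 104020.

\bibitem{PR} G.~Ponzano and T.~Regge, ``Semiclassical limit of Racah coefficients,'' in \emph{Spectroscopic and Group Theoretical Methods in Physics}, ed.\ F.~Bloch et al.\ (North-Holland, 1968).

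\bibitem{BN} J.~W.~Barrett and I.~Naish-Guzman, ``The Ponzano-Regge model,'' Class.\ Quant.\ Grav.\ {\bf 26} (2009) 155014.

\bibitem{KW} M.~Kac and J.~C.~Ward, ``A combinatorial solution of the two-dimensional Ising model,'' Phys.\ Rev.\ {\bf 88} (1952) 1332. For a proof see M.~Lis, ``A short proof of the Kac--Ward formula,'' arXiv:1502.04322.

\end{thebibliography}

\end{document}
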